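# Restriction functors between quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra, and let $q$ be a nonzero complex number which is not a root of unity. We determine all homomorphisms $\mathfrak h\to\mathfrak g$, with $\mathfrak h$ semisimple, whose branching rules are realized by a tensor functor from $U_q(\mathfrak g)$-modules to $U_t(\mathfrak h)$-modules for some $t$. Up to equality of branching rules, they are the diagonal maps into simple factors of a Levi subalgebra, subject to a condition on root lengths. We also show that a finite module category with classical dimensions has the McKay graph of a finite subgroup of the maximal torus.

## Introduction

The quantized enveloping algebra $U_q(\mathfrak g)$ has the same irreducible characters as $\mathfrak g$, but it appears to have far fewer subgroups. Every subdiagram of the Dynkin diagram gives a Hopf subalgebra. For most of the other semisimple subalgebras described by Dynkin [3] no quantum analog is known. The problem of deciding which embeddings can be quantized goes back to the early years of the subject, when it arose for the chains of subalgebras used in physics (see [13]).

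Several negative results are available. Hayashi [7] proved that there are no nontrivial Hopf algebra homomorphisms from the multiparameter quantized function algebras of $SL_N$ to those of $Sp_N$, or to those of $SO_N$ with $N\ge7$. Berenstein and Greenstein [1, Appendix A] showed that the usual folding of Chevalley generators fails already for $U_q(\mathfrak{sl}_4)$. For symmetric pairs one works instead with coideal subalgebras [9], and then the modules over the smaller algebra cannot be tensored with each other.

These results concern particular coproducts. The coproduct of $U_q(\mathfrak g)$ has many twists, for example those attached to Belavin–Drinfeld triples [6], and twisting changes the supply of Hopf subalgebras. The invariant form of the problem asks for which $\mathfrak h\to\mathfrak g$ the classical branching rules come from a tensor functor between the module categories of the quantum groups. Theorem 1.1 answers this for every simple $\mathfrak g$, every semisimple $\mathfrak h$ and every $q$ which is not a root of unity. The parameters of $\mathfrak h$ are arbitrary. The functor is given at a single value of $q$ and need not belong to a family, so there is no Lie bialgebra to pass to.

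For finite subgroups the corresponding question concerns module categories with finitely many simple objects. Etingof and Ostrik [5] solved it for $\mathfrak{sl}_2$, where only the cyclic subgroups survive. For positive $q\ne1$, the results of Neshveyev and Yamashita [11] and Tomatsu [15] show that *unitary* tensor functors inducing the classical dimensions factor through the maximal torus. Their proofs use Poisson boundaries. Without unitarity there are many more functors, as Ohn's list for $SL_3$ shows [12]. Theorem 1.3 determines the possible graphs in every rank, with no unitarity assumption.

Both proofs begin with the automorphism of a tensor functor defined by double duals. It is a form of the square of the antipode used by Hayashi, and it also underlies [5] and [11]. In section 2 we compute its eigenvalues modulo roots of unity by means of Kronecker's theorem in several variables. Section 3 compares the result with a Temperley–Lieb relation near the extremal weights. Section 4 treats the finite case.

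We classify branching rules and graphs. We do not enumerate the functors having given branching rules.

## 1. Tensor functors and branching rules

The ground field is $\mathbb C$. Tensor functors are linear and strong monoidal, and they are not required to preserve braidings. We follow [4] for the language of tensor categories, and [8], [10] for quantum groups.

Let $\mathfrak g$ be a simple Lie algebra with root system $\Sigma$, simple roots $\Pi$, weight lattice $P$ and Weyl group $W$. Let $\rho$ be the half sum of the positive roots. Short roots have $(\gamma,\gamma)=2$. Throughout the paper $q\in\mathbb C^\times$ is not a root of unity, and $q_\gamma=q^{(\gamma,\gamma)/2}$. We use the coproduct

$$\Delta(E)=E\otimes K+1\otimes E,\qquad \Delta(F)=F\otimes1+K^{-1}\otimes F.\tag{1.1}$$

The category $\mathcal C=\mathcal C_q(\mathfrak g)$ of finite-dimensional $U_q(\mathfrak g)$-modules of type 1 is semisimple and braided. Its simple objects $V(\lambda)$ have the classical characters.

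Let $\mathfrak h=\bigoplus\mathfrak h_j$ be a semisimple Lie algebra with simple ideals $\mathfrak h_j$, and let $t=(t_j)$ be any collection of nonzero complex numbers. Put $t_\beta=t_j^{(\beta,\beta)/2}$ for a root $\beta$ of $\mathfrak h_j$. Denote by $\mathcal C_t(\mathfrak h)$ the category of finite-dimensional weight modules over $\bigotimes U_{t_j}(\mathfrak h_j)$. At roots of unity we take Lusztig's form with divided powers. In particular, $t_j=1$ gives ordinary $\mathfrak h_j$-modules.

A tensor functor $\Phi:\mathcal C_q(\mathfrak g)\to\mathcal C_t(\mathfrak h)$ is *dimension-preserving* if $\dim\Phi(X)=\dim X$ for all $X$. For example, any Hopf algebra homomorphism between 2-cocycle twists of the two quantized function algebras gives such a functor. We say that $\Phi$ *has the branching rules* of a homomorphism $\varphi:\mathfrak h\to\mathfrak g$ if, for every $X$, the character of $\Phi(X)$ is the restriction along $\varphi$ of the character of $X$.

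Call $\varphi$ *Levi-diagonal* if there is a Levi subalgebra $\mathfrak l\subset\mathfrak g$ such that

$$\varphi(\mathfrak h)\subset[\mathfrak l,\mathfrak l]=\mathfrak l_1\oplus\dots\oplus\mathfrak l_s$$

and the projection of $\mathfrak h$ to each simple ideal $\mathfrak l_a$ is surjective. Then exactly one ideal $\mathfrak h_{j(a)}$ is mapped isomorphically onto $\mathfrak l_a$. Put $q_a=q_\gamma$, where $\gamma$ is a root of $\mathfrak l_a$ of the smallest length. We say that $\varphi$ is *balanced* if $q_a=q_b$ whenever $j(a)=j(b)$. This holds automatically when $\mathfrak g$ is simply laced.

**Theorem 1.1.** *Every dimension-preserving tensor functor $\mathcal C_q(\mathfrak g)\to\mathcal C_t(\mathfrak h)$ has the branching rules of a balanced Levi-diagonal homomorphism $\mathfrak h\to\mathfrak g$, and $t_{j(a)}^2=q_a^{\pm2}$ for each $a$.*

*Conversely, the branching rules of every balanced Levi-diagonal homomorphism are realized by a tensor functor with $t_{j(a)}=q_a$ for each $a$.*

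The converse is the easy part. We may take $\mathfrak l$ standard, so that $\bigotimes U_{q_a}(\mathfrak l_a)$ is a Hopf subalgebra of $U_q(\mathfrak g)$. Restriction gives a tensor functor from $\mathcal C$ to the Deligne product of the categories $\mathcal C_{q_a}(\mathfrak l_a)$. Up to an inner automorphism, each isomorphism $\mathfrak h_{j(a)}\to\mathfrak l_a$ comes from an isomorphism of Dynkin diagrams, so it identifies $\mathcal C_{q_a}(\mathfrak l_a)$ with $\mathcal C_{t_{j(a)}}(\mathfrak h_{j(a)})$. Finally, for a braided category $\mathcal D$ the functor $\otimes:\mathcal D\boxtimes\mathcal D\to\mathcal D$ is a tensor functor. We use it to merge the factors with the same $j(a)$, and we let the remaining ideals of $\mathfrak h$ act trivially.

**Corollary 1.2.** *Let $\mathfrak h$ be a proper semisimple subalgebra of $\mathfrak g$ with zero centralizer. For no $t$ is there a tensor functor $\mathcal C_q(\mathfrak g)\to\mathcal C_t(\mathfrak h)$ with the branching rules of $\mathfrak h\subset\mathfrak g$.*

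*Proof.* Otherwise a Levi-diagonal $\varphi$ has the same branching rules, so $\varphi(\mathfrak h)$ has no nonzero invariants in $\mathfrak g$. Then $\mathfrak l$ has zero center. Hence $\mathfrak l=\mathfrak g$ and $\varphi$ is surjective, although $\dim\mathfrak h<\dim\mathfrak g$. $\square$

This excludes the principal $\mathfrak{sl}_2$ when $\mathfrak g\ne\mathfrak{sl}_2$, all foldings, all semisimple symmetric subalgebras, all proper semisimple subalgebras of maximal rank, and all proper irreducible subalgebras of $\mathfrak{sl}_n$.

Now let $\mathcal M$ be a semisimple module category over $\mathcal C$ with a finite set $S$ of isomorphism classes of simple objects. We say that $\mathcal M$ has *classical dimensions* if, for every $X$, the matrix of multiplicities $\bigl(\dim\operatorname{Hom}(m,X\otimes n)\bigr)_{m,n\in S}$ has spectral radius $\dim X$. The multiplicity matrices of every finite subgroup of the simply connected group of $\mathfrak g$ satisfy this condition.

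**Theorem 1.3.** *Suppose that $\mathcal M$ is indecomposable and has classical dimensions. Then $S$ can be identified with $P/L$, for a subgroup $L$ of finite index, in such a way that*

$$X\otimes m\cong\bigoplus_{\mu\in P}(m+\mu)^{\oplus\dim X_\mu}\qquad\text{for all }X\in\mathcal C,\ m\in S.$$

Every $L$ occurs, as one sees by grading the modules by their weights modulo $L$. In both theorems the assumption on dimensions is essential, already for $\mathfrak{sl}_2$ [5].

## 2. The grading defined by double duals

We treat the two situations together. Let $S$ be a finite set and $\Lambda$ a lattice. Let $\mathcal B$ be the category of finite-dimensional vector spaces graded by $S\times S\times\Lambda$, with the tensor product

$$(Y\otimes Z)_{mn}=\bigoplus_{k\in S}Y_{mk}\otimes Z_{kn}$$

under which the $\Lambda$-degrees add. Fix a tensor functor $\Phi:\mathcal C\to\mathcal B$.

For Theorem 1.1 the set $S$ is a point, $\Lambda$ is the weight lattice of $\mathfrak h$, and we compose the given functor with the forgetful one. For Theorem 1.3 we take $\Lambda=0$ and $\Phi(X)_{mn}=\operatorname{Hom}(m,X\otimes n)$.

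Identify the Grothendieck ring of $\mathcal C$ with $R=\mathbb Z[P]^W$, and put $R_{\mathbb C}=\mathbb C\otimes R$. For an algebraically closed field $\mathbb K\supset\mathbb C$ put $T(\mathbb K)=\operatorname{Hom}(P,\mathbb K^\times)$, and write $T=T(\mathbb C)$. Each algebra homomorphism $R_{\mathbb C}\to\mathbb K$ is evaluation at a point of $T(\mathbb K)$, unique up to $W$. A representation of $R_{\mathbb C}$ by matrices over $\mathbb K$ can be made triangular. Its diagonal then gives a list of such points, which we call its *spectrum*.

The action of $K_{2\rho}$ defines a monoidal isomorphism $X\to X^{**}$ in $\mathcal C$. Its trace is $\operatorname{ch}X(q^{2\rho})$, where $q^{2\rho}\in T$ is the point $\mu\mapsto q^{(\mu,2\rho)}$. Tensor functors preserve duals, and objects of $\mathcal B$ are canonically identified with their double duals. So we get natural automorphisms

$$\theta_X:\ \Phi(X)\to\Phi(X^{**})\cong\Phi(X)^{**}=\Phi(X).$$

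They satisfy $\theta_{X\otimes Y}=\theta_X\otimes\theta_Y$, and hence $\theta_{X^*}$ is the inverse transpose of $\theta_X$. Applying $\Phi$ to the composite $\mathbf 1\to X\otimes X^*\to X^{**}\otimes X^*\to\mathbf 1$ gives

$$\sum_{n\in S}\operatorname{tr}\bigl(\theta_X|_{\Phi(X)_{mn}}\bigr)=\operatorname{ch}X(q^{2\rho})\qquad\text{for each }m\in S.\tag{2.1}$$

For $\mathfrak{sl}_2$ this is the main equation of [5].

Decompose each $\Phi(X)_{mn}$ according to the $\Lambda$-degree and the generalized eigenspaces of $\theta_X$. This is a grading by $\Lambda\times\mathbb C^\times$, compatible with morphisms, tensor products and duals. The degrees which occur generate a subgroup $\Gamma$. It is finitely generated because the fundamental modules generate $\mathcal C$. The graded dimensions of the spaces $\Phi(X)_{mn}$ define a ring homomorphism

$$N:R\to\operatorname{Mat}_S(\mathbb Z[\Gamma]).$$

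The entries of $N(X)$ have nonnegative coefficients. For $y\in\operatorname{Hom}(\Gamma,\mathbb C^\times)$ denote by $N_y$ the specialization of $N$ at $y$. We assume from now on that

$$N_1(X)\text{ has spectral radius }\dim X\text{ for every }X.\tag{2.2}$$

This holds in both of our situations.

**Lemma 2.1.** *If $y$ is a unitary character of $\Gamma$, then each point $s$ in the spectrum of $N_y$ satisfies $|s(\mu)|=1$ for all $\mu\in P$.*

*Proof.* The absolute values of the entries of $N_y(X)$ are bounded by the entries of $N_1(X)$. Hence $|\operatorname{ch}X(s)|\le\dim X$ for all $X$.

Put $A_\nu=\sum_w\operatorname{sgn}(w)e^{w\nu}$. For $k\geq 0$ we have

$$\sum_{w\in W}e^{kw\mu}=\sum_{w\in W}A_{\rho+kw\mu}/A_\rho.$$

By Weyl's formulas, each term on the right is zero or, up to sign, an irreducible character whose dimension is bounded by a polynomial in $k$. So the power sums $\sum_w s(w\mu)^k$ grow at most polynomially. The function $\sum_w(1-s(w\mu)x)^{-1}$ therefore has no pole in the disc $|x|<1$, and $|s(\mu)|\le1$. The same applies to $-\mu$. $\square$

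We will use the following generalization of Kronecker's theorem, proved by Boyd [2] and Smyth [14]. *If $D$ is a nonzero Laurent polynomial in several variables with integer coefficients, and the mean of $\log|D|$ over the unit torus is zero, then $\pm D$ is a monomial times a product of cyclotomic polynomials evaluated at monomials.*

Put $\Gamma_{\mathbb Q}=\Gamma\otimes\mathbb Q$. Its group algebra is a domain, and we let $\mathbb K$ be an algebraic closure of the field of fractions. Write $\Gamma=\Gamma_0\times\Gamma_{\rm tor}$ with $\Gamma_0$ free, and regard $\Gamma_0$ as a subgroup of $\Gamma_{\mathbb Q}$. Applying a character $\chi$ of $\Gamma_{\rm tor}$ to $N$ gives a representation $N^\chi$ of $R_{\mathbb C}$ over $\mathbb C[\Gamma_0]\subset\mathbb K$.

**Lemma 2.2.** *The spectrum of $N^\chi$ consists of points of the form*

$$\zeta_ke^{\pi_k}:\ \mu\mapsto\zeta_k(\mu)\,e^{\pi_k(\mu)},\qquad k=1,\dots,|S|,$$

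*where $\zeta_k\in T$ has finite order and $\pi_k:P\to\Gamma_{\mathbb Q}$ is additive. The list of $W$-orbits of the maps $\pi_k$ does not depend on $\chi$.*

*Proof.* For a module $X$ the polynomial $\prod_\mu(x-e^\mu)^{\dim X_\mu}$ has coefficients in $R$. Apply $N^\chi$ to it and take the determinant. If $s_1,\dots,s_{|S|}$ is the spectrum of $N^\chi$, the result is

$$D^\chi(x)=\prod_k\prod_\mu\bigl(x-s_k(\mu)\bigr)^{\dim X_\mu}.$$

The coefficients of $D^\chi$, as a polynomial in $x$ and the elements of $\Gamma_0$, are cyclotomic integers. Galois conjugation permutes these polynomials, so $D=\prod_\chi D^\chi$ lies in $\mathbb Z[\Gamma_0][x]$.

Specialize $D$ at a unitary character of $\Gamma_0$. By Lemma 2.1 we get a monic polynomial in $x$ with all roots on the unit circle. Jensen's formula now shows that the mean of $\log|D|$ is zero. By the theorem quoted above, every root of $D$ in $\mathbb K$ is a root of unity times some $e^d$ with $d\in\Gamma_{\mathbb Q}$. Every $\mu\in P$ is a weight of some $X$, so every $s_k(\mu)$ has this form. Such an expression is unique, and the first assertion follows.

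For the second assertion it suffices to compare two characters $\chi,\chi'$ whose ratio has order a power of a prime $p$. Let $\mathcal O$ be the ring generated by all roots of unity, and $\mathfrak p$ a maximal ideal containing $p$. Then $\chi\equiv\chi'$ modulo $\mathfrak p$. Hence $D^\chi$ and $D^{\chi'}$ have the same image in the polynomial ring over the domain $(\mathcal O/\mathfrak p)[\Gamma_{\mathbb Q}]$. Comparing roots, we see that the exponents $\pi_k(\mu)$, counted with multiplicities, are the same for $\chi$ and $\chi'$. Thus $\sum_k\operatorname{ch}X(e^{\pi_k})$ is the same for both characters, for every $X$. Linear independence of distinct homomorphisms $R_{\mathbb C}\to\mathbb K$ completes the proof. $\square$

Write the group $\mathbb C^\times\otimes\mathbb Q$ additively, and let $[z]$ be the class of $z\in\mathbb C^\times$. Thus $[z]=0$ exactly when $z$ is a root of unity. We have

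$$\Gamma_{\mathbb Q}\subset\Omega=(\Lambda\otimes\mathbb Q)\oplus(\mathbb C^\times\otimes\mathbb Q).$$

Let $\overline N$ be $N^\chi$ for the trivial character $\chi$. It records the dimensions of the components of the $\Omega$-grading.

**Proposition 2.3.** *The spectrum of $\overline N$ consists of points $\zeta_ke^{\pi_k}$ as in Lemma 2.2. They can be chosen so that the second component of $\pi_1$ is the map $\mu\mapsto(\mu,2\rho)[q]$.*

*Proof.* Let $y:\Gamma\to\mathbb C^\times$ be the second projection, and let $\chi$ be its restriction to $\Gamma_{\rm tor}$. By Lemma 2.2 it is enough to find the required map in the spectrum of $N^\chi$.

Extend $y|_{\Gamma_0}$ to a character $y'$ of $\Gamma_{\mathbb Q}$. Specializing characteristic polynomials at $y'$, we see that the eigenvalues of $N_y(f)$ are the values of $f$ at the points

$$s'_k(\mu)=\zeta_k(\mu)\,y'(\pi_k(\mu)).$$

By (2.1), the number $f(q^{2\rho})$ is one of these eigenvalues for every $f\in R_{\mathbb C}$. A complex vector space is not a finite union of proper subspaces, so one index $k$ serves for all $f$. After applying an element of $W$ we have $s'_k=q^{2\rho}$.

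The $\mathbb Q$-linear map $d\mapsto[y'(d)]$ agrees with the second projection on $\Gamma_0$, hence on $\Gamma_{\mathbb Q}$. Since $\zeta_k$ has finite order, the second component of $\pi_k(\mu)$ is $(\mu,2\rho)[q]$. $\square$

## 3. Proof of the main result

Let $\Phi:\mathcal C\to\mathcal C_t(\mathfrak h)$ be a dimension-preserving tensor functor. Now the spectrum of $\overline N$ is a single point $\zeta e^\pi$. Setting all $e^d$ equal to 1 gives $\operatorname{ch}X(\zeta)=\dim X$ for all $X$, whence $\zeta=1$. Therefore the $\Omega$-grading satisfies

$$\dim\Phi(X)_d=\sum_{\pi(\mu)=d}\dim X_\mu,\qquad \pi(\mu)=\bigl(r(\mu),\,(\mu,2\rho)[q]\bigr).\tag{3.1}$$

Here $r:P\to\Lambda$ is additive. We have to show that it is the restriction of weights along a Levi-diagonal homomorphism. Note that $\pi(\gamma)\ne0$ for every root $\gamma$, since $(\gamma,2\rho)\ne0$.

Fix a simple root $\beta$ of $\mathfrak h$, and write $E,F,K$ for the corresponding generators. The map $\theta_X:\Phi(X)\to\Phi(X)^{**}$ is a morphism in $\mathcal C_t(\mathfrak h)$. The action on the double dual is twisted by the square of the antipode, which multiplies $E^{(n)}$ by $t_\beta^{2n}$ and $F^{(n)}$ by $t_\beta^{-2n}$. Hence $E^{(n)}$ and $F^{(n)}$ are homogeneous operators of degrees $n\widehat\beta$ and $-n\widehat\beta$, where

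$$\widehat\beta=(\beta,\,2[t_\beta])\in\Omega.$$

Put

$$\ell(\mu)=\langle r(\mu),\beta^\vee\rangle\in\mathbb Z,\qquad \Sigma_\beta=\{\gamma\in\Sigma\mid\pi(\gamma)\in\mathbb Q\widehat\beta\}.$$

For $\gamma\in\Sigma_\beta$ we have $\pi(\gamma)=\frac12\ell(\gamma)\widehat\beta$. So $\ell(\gamma)\ne0$, and

$$r(\gamma)=\tfrac12\ell(\gamma)\,\beta,\qquad 2\langle\rho,\gamma^\vee\rangle[q_\gamma]=\ell(\gamma)[t_\beta].\tag{3.2}$$

Choose a linear form $\tau:\Omega\to\mathbb Q$ which vanishes on $\widehat\beta$ but on no $\pi(\gamma)$ with $\gamma\in\Sigma\setminus\Sigma_\beta$. Declare a root $\gamma$ positive if $\tau\pi(\gamma)>0$, or if $\tau\pi(\gamma)=0$ and $\ell(\gamma)>0$. Let $\Pi'$ be the corresponding base of $\Sigma$, and put $\Pi_\beta=\Pi'\cap\Sigma_\beta$. Until the end of Lemma 3.4, fundamental weights and highest weights refer to $\Pi'$.

**Lemma 3.1.** *Let $\omega$ be the fundamental weight corresponding to $\alpha\in\Pi'$, and let $V=V(\omega)$. The module $V(2\omega-\alpha)$ occurs once in $V\otimes V$. Let $p$ be the projection onto it, and put $p_1=p\otimes1$, $p_2=1\otimes p$, $\delta=q_\alpha+q_\alpha^{-1}$. Then*

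$$p_1p_2p_1=\delta^{-2}p_1\tag{3.3}$$

*on all isotypic components of $V^{\otimes3}$ with highest weights $3\omega-k\alpha$. No component of $V^{\otimes3}$ has highest weight $3\omega-\alpha-\alpha'$ with $\alpha'\in\Pi'\setminus\{\alpha\}$.*

*Proof.* Changing the base only relabels the simple modules by an element of $W$, so we may assume that $\Pi'=\Pi$. Let $v\in V$ be a highest weight vector. The span $V'$ of $v$ and $F_\alpha v$ is the 2-dimensional $U_{q_\alpha}(\mathfrak{sl}_2)$-module. The sum of the weight spaces of $V^{\otimes n}$ with weights $n\omega-k\alpha$ is $V'^{\otimes n}$, and it is killed by every $E_{\alpha'}$ with $\alpha'\ne\alpha$.

Hence $V(2\omega-\alpha)$ occurs once, and $p$ restricts to the projection of $V'\otimes V'$ onto its trivial summand. On $V'^{\otimes3}$ equality (3.3) is the usual Temperley–Lieb relation. So (3.3) holds on the highest weight vectors of the components in question, and therefore on these components.

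Since $\omega-\alpha'$ is not a weight of $V$, the weight space of weight $3\omega-\alpha-\alpha'$ is spanned by the three tensors with one factor $F_{\alpha'}F_\alpha v$ and two factors $v$. If $F_{\alpha'}F_\alpha v\ne0$, then $E_{\alpha'}$ sends it to a nonzero multiple of $F_\alpha v$. Thus $E_{\alpha'}$ is injective on that weight space. $\square$

Suppose that all weights of $X$ lie in $\mu-\mathbb Z_{\ge0}\Pi'$. We say that the homogeneous component of $\Phi(X)$ of degree $\pi(\mu)-\frac k2\widehat\beta$ has *depth* $k$. By (3.1) its dimension is the number of weights of $X$, counted with multiplicities, of the form

$$\mu-\sum_{\alpha\in\Pi_\beta}n_\alpha\alpha\qquad\text{with}\quad\sum n_\alpha\ell(\alpha)=k.$$

The sum of these components will be called the *face* of $\Phi(X)$. It is the subspace on which the $\tau$-degree attains its upper bound $\tau\pi(\mu)$. Consequently the face of a tensor product is the tensor product of the faces, and depths add.

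The face is stable under all $E^{(n)}$ and $F^{(n)}$. Its $\mathfrak{sl}_2$-weight in depth $k$ is $\ell(\mu)-k$. As in any finite-dimensional module, the set of these weights is symmetric about zero. For $X=V(\omega)^{\otimes n}$ we always take $\mu=n\omega$.

The inequality $\ell(\alpha)\le2$ in the next lemma is an analog of Dynkin's bound for the labels of an $\mathfrak{sl}_2$-triple [3].

**Lemma 3.2.** *Let $\omega$ be the fundamental weight corresponding to $\alpha\in\Pi'$. If $\alpha\notin\Pi_\beta$, then $\ell(\omega)=0$. If $\alpha\in\Pi_\beta$, then $t_\beta$ is not a root of unity, $\ell(\omega)>0$, and $\ell(\alpha)\in\{1,2\}$.*

*Proof.* The component of depth 0 in $\Phi(V(\omega))$ is spanned by one vector $x_0$. Every weight of $V(\omega)$ other than $\omega$ lies in $\omega-\alpha-\mathbb Z_{\ge0}\Pi'$. If $\alpha\notin\Pi_\beta$, the face is therefore one-dimensional, and its weight $\ell(\omega)$ is zero.

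Let $\alpha\in\Pi_\beta$. Then $[t_\beta]\ne0$ by (3.2). The smallest positive depth which occurs is $\ell(\alpha)$. So the face has at least two weights, and its largest weight $\ell(\omega)$ is positive. It follows that $Fx_0\ne0$. This vector has depth 2, whence $\ell(\alpha)\le2$. $\square$

**Lemma 3.3.** *Suppose that $\alpha\in\Pi_\beta$ has at most one neighbor in the Dynkin diagram of $\Pi_\beta$. Let $\omega$ be the corresponding fundamental weight, and put $c=\ell(\omega)$. Then $t_\beta^{2c}=q_\alpha^{\pm2}$.*

*Proof.* Use the notation of Lemma 3.1, and write $p$ also for the operator $\Phi(p)$ on $\Phi(V)\otimes\Phi(V)$. It preserves depth and commutes with $E$ and $F$.

A simple summand of $V^{\otimes3}$ can contribute to depth at most 2 only if its highest weight is $3\omega-\nu$ with $\nu$ equal to $0$, $\alpha$, $2\alpha$, or $\alpha+\alpha'$ for another root $\alpha'\in\Pi_\beta$. By Lemma 3.1, relation (3.3) holds on $\Phi(V)^{\otimes3}$ in depth at most 2.

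Put $x_2=Fx_0$, and assume first that $\ell(\alpha)=1$. The component of depth 1 in $\Phi(V)$ is spanned by one vector $x_1$. Depth 2 comes from weights $\omega-\alpha-\alpha'$ with $\alpha'\in\Pi_\beta$ and $\ell(\alpha')=1$. Such a weight occurs only when $\alpha'$ is a neighbor of $\alpha$, and it then has multiplicity one. Since $x_2\ne0$, there is exactly one such $\alpha'$, and $x_2$ spans the component of depth 2.

In the same way, the weights of $V(2\omega-\alpha)$ which contribute to depth at most 2 are $2\omega-\alpha$ and $2\omega-\alpha-\alpha'$, each with multiplicity one. So $p$ has rank $0,1,1$ in depths $0,1,2$. Omitting the sign $\otimes$, let

$$\eta=a\,x_0x_1+b\,x_1x_0,\qquad z=A\,x_0x_2+B\,x_2x_0+C\,x_1x_1$$

span its images in depths 1 and 2. Define further scalars by

$$p(x_0x_1)=a'\eta,\quad p(x_1x_0)=b'\eta,$$

$$p(x_0x_2)=A'z,\quad p(x_2x_0)=B'z,\quad p(x_1x_1)=C'z.$$

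We have $p_2(\eta x_0)=ab'\,x_0\eta$ and $p_1(x_0\eta)=ba'\,\eta x_0$. So (3.3) gives $aa'bb'=\delta^{-2}$. In depth 2 we find

$$\begin{aligned}
p_2(\eta x_1)&=aC'\,x_0z+ba'\,x_1\eta,&\qquad p_1(x_0z)&=BA'\,zx_0+Ca'\,\eta x_1,\\
p_2(zx_0)&=AB'\,x_0z+Cb'\,x_1\eta,&\qquad p_1(x_1\eta)&=bC'\,zx_0+ab'\,\eta x_1.
\end{aligned}$$

The vectors $\eta x_1$ and $zx_0$ are linearly independent and fixed by $p_1$. The diagonal entries of $p_1p_2$ on their span yield

$$aa'CC'+aa'bb'=\delta^{-2},\qquad AA'BB'+bb'CC'=\delta^{-2}.$$

The first equation forces $CC'=0$. Since $p(z)=z$, we conclude that

$$AA'+BB'=1,\qquad AA'\cdot BB'=\delta^{-2}.\tag{3.4}$$

If $\ell(\alpha)=2$, there is nothing in depth 1, the vector $x_2$ spans depth 2, and $p$ has rank one in depth 2. The same calculation, with all terms containing $x_1$ omitted, again gives (3.4). In both cases $AA'$ and $BB'$ are the numbers $q_\alpha/\delta$ and $q_\alpha^{-1}/\delta$ in some order.

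It remains to use the action of $E$ and $F$. Since $p$ vanishes in depth 0, we have $Ez=p(Ez)=0$ and $p(F(x_0x_0))=0$. Now $Ex_0=Ex_1=0$, the vector $Ex_2$ is a nonzero multiple of $x_0$, and $Kx_0=t_\beta^cx_0$. By (1.1) the two equalities read

$$A+t_\beta^cB=0,\qquad B'+t_\beta^{-c}A'=0.$$

Hence $AA'=t_\beta^{2c}BB'$, and the conclusion follows. $\square$

We now have two relations between $t_\beta$ and $q$, namely (3.2) and Lemma 3.3. They are compatible in only one situation.

**Lemma 3.4.** *The roots in $\Pi_\beta$ are pairwise orthogonal, and*

$$\langle r(\mu),\beta^\vee\rangle=\sum_{\alpha\in\Pi_\beta}\langle\mu,\alpha^\vee\rangle\qquad\text{for all }\mu\in P.\tag{3.5}$$

*If $\Pi_\beta\ne\varnothing$, there is a sign $\varepsilon_\beta=\pm1$ such that every $\alpha\in\Pi_\beta$ satisfies*

$$r(\alpha)=\beta,\qquad\varepsilon_\beta\alpha\in\Pi,\qquad t_\beta^2=q_\alpha^{2\varepsilon_\beta}.\tag{3.6}$$

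*Proof.* Each connected component of $\Pi_\beta$ contains a root $\alpha$ to which Lemma 3.3 applies. Write $t_\beta^{2c}=q_\alpha^{2\varepsilon}$ with $\varepsilon=\pm1$, so that $c[t_\beta]=\varepsilon[q_\alpha]$. Multiplying the second equality in (3.2) by $c$, we get

$$2c\,\langle\rho,\alpha^\vee\rangle=\varepsilon\,\ell(\alpha).$$

Here $c$ is a positive integer, $\langle\rho,\alpha^\vee\rangle$ is an integer, and $\ell(\alpha)\in\{1,2\}$. Therefore

$$\ell(\alpha)=2,\qquad c=1,\qquad\langle\rho,\alpha^\vee\rangle=\varepsilon.$$

The last equality says that the coroot $\varepsilon\alpha^\vee$ has height one, that is, $\varepsilon\alpha\in\Pi$. Also $r(\alpha)=\beta$ by (3.2).

Since $c=1$, the weights of the face of $\Phi(V(\omega))$ lie between $-1$ and $1$. So no depth greater than 2 occurs. A neighbor $\alpha'\in\Pi_\beta$ of $\alpha$ would give the weight $\omega-\alpha-\alpha'$, of depth $2+\ell(\alpha')>2$. Hence the component consists of $\alpha$ alone.

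This proves orthogonality and (3.6). The sign does not depend on $\alpha$, because $[t_\beta]$ is a positive multiple of $\varepsilon[q]$. Finally, $\ell$ takes the value 1 on the fundamental weights corresponding to $\Pi_\beta$, and by Lemma 3.2 it vanishes on the others. This is (3.5). $\square$

*Proof of Theorem 1.1.* We now let $\beta$ vary. Let $I$ be the set of simple roots of $\mathfrak h$ with $\Pi_\beta\ne\varnothing$. For $\beta\in I$ put $J_\beta=\varepsilon_\beta\Pi_\beta\subset\Pi$. These sets are disjoint, since $r$ maps $J_\beta$ to $\varepsilon_\beta\beta$. Let $J$ be their union.

Take $\beta'\in I$ and $\alpha'\in\Pi_{\beta'}$. For every simple root $\beta$ of $\mathfrak h$, formula (3.5) gives

$$\langle\beta',\beta^\vee\rangle=\sum_{\alpha\in\Pi_\beta}\langle\alpha',\alpha^\vee\rangle.\tag{3.7}$$

In particular, every neighbor of $\beta'$ lies in $I$. So $I$ is a union of connected components of the Dynkin diagram of $\mathfrak h$.

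Let $\beta,\beta'\in I$ be distinct. All nonzero terms on the right of (3.7) have the same sign, because $J_\beta$ and $J_{\beta'}$ are disjoint sets of simple roots. If $\beta$ and $\beta'$ are orthogonal, there are therefore no edges between $J_\beta$ and $J_{\beta'}$.

Suppose that $\beta$ and $\beta'$ are adjacent. Then $t_\beta$ and $t_{\beta'}$ are positive powers of the same $t_j$. By (3.6) we get $\varepsilon_\beta=\varepsilon_{\beta'}$ and

$$\frac{(\alpha,\alpha)}{(\alpha',\alpha')}=\frac{(\beta,\beta)}{(\beta',\beta')}\qquad\text{for }\alpha\in J_\beta,\ \alpha'\in J_{\beta'}.$$

The Cartan integers of two adjacent simple roots are determined by the ratio of their lengths. Thus each nonzero term on the right of (3.7) equals the left side. It follows that every element of $J_{\beta'}$ has exactly one neighbor in $J_\beta$, and the edge joining them is of the same type as the edge between $\beta'$ and $\beta$.

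There are no edges inside any $J_\beta$, so the map $J\to I$ is a covering of Dynkin diagrams. The components of $I$ are trees. Hence each component $J_a$ of $J$ maps isomorphically onto the diagram of some ideal $\mathfrak h_{j(a)}$.

Let $\mathfrak l$ be the standard Levi subalgebra with simple roots $J$, and let $\mathfrak l_a$ be its simple ideal corresponding to $J_a$. Choose root vectors in $\mathfrak g$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, and put

$$\varphi(e_{\pm\beta})=\sum_{\alpha\in\Pi_\beta}e_{\pm\alpha},\qquad\varphi(\beta^\vee)=\sum_{\alpha\in\Pi_\beta}\alpha^\vee.$$

The projection to $\mathfrak l_a$ sends the Chevalley generators of $\mathfrak h_{j(a)}$ to Chevalley generators of $\mathfrak l_a$ for the base $J_a$ or $-J_a$. It kills the generators of the other ideals. So these formulas define a Levi-diagonal homomorphism.

By (3.5), restriction of weights along $\varphi$ is the map $r$. By (3.1), the functor $\Phi$ has the branching rules of $\varphi$. Applying (3.6) to a short simple root gives $t_{j(a)}^2=q_a^{\pm2}$. The numbers $q_a$ are positive powers of $q$, and $q$ is not a root of unity, so $\varphi$ is balanced. The converse was proved in section 1. $\square$

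## 4. Module categories of finite rank

Let $\mathcal M$ be as in Theorem 1.3, and apply section 2 with $\Lambda=0$. By Proposition 2.3 we have $[q]\in\Gamma_{\mathbb Q}$. Choose a linear form $\Gamma_{\mathbb Q}\to\mathbb Q$ which is nonzero on $[q]$ and takes integer values on the image of $\Gamma$ and on all $\pi_k(P)$. It turns $\overline N$ into a homomorphism

$$R\to\operatorname{Mat}_S(\mathbb Z[y,y^{-1}]),\qquad f\mapsto N(f;y),$$

where $y$ is now a variable. The entries of $N(X;y)$ have nonnegative coefficients, $N(X;1)$ is the matrix of multiplicities, and

$$N(X^*;y)=N(X;y^{-1})^{\sf T}.\tag{4.1}$$

For $|y|=1$ the matrices $N(f;y)$, $f\in R_{\mathbb C}$, therefore form a commutative algebra closed under taking adjoints.

The spectrum consists of points

$$s_k(y)=\zeta_ky^{\xi_k}:\ \mu\mapsto\zeta_k(\mu)\,y^{(\mu,\xi_k)},\qquad\xi_k\in P\otimes\mathbb Q.$$

We keep one representative of each $W$-orbit which occurs, chosen so that $\xi_k$ is dominant. By Proposition 2.3, one of the $\xi_k$ is a positive multiple of $\rho$.

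**Lemma 4.1.** *There are nonzero, pairwise orthogonal idempotents $e_k(y)$ in $\operatorname{Mat}_S(\mathbb C[y,y^{-1}])$, with sum 1 and Hermitian for $|y|=1$, such that*

$$N(f;y)=\sum_kf(s_k(y))\,e_k(y)\qquad\text{for all }f\in R_{\mathbb C}.\tag{4.2}$$

*Proof.* Let $y_1\in\mathbb C^\times$ with $|y_1|\ne1$. If $s_k(y_1)=w\,s_j(y_1)$ for some $w\in W$, then taking absolute values gives $\xi_k=w\xi_j$. Hence $\zeta_k=w\zeta_j$, and $k=j$. So we can choose $f$ for which the numbers $f(s_k(y_1))$ are distinct. Put

$$e_k(y)=\prod_{j\ne k}\frac{N(f;y)-f(s_j(y))}{f(s_k(y))-f(s_j(y))}.$$

This rational function is regular at $y_1$. At all but finitely many points of the unit circle, it is the orthogonal projection onto the joint eigenspace belonging to $s_k(y)$. Hence $e_k$ does not depend on $y_1$ or $f$, and all the asserted identities hold. It has no poles in $\mathbb C^\times$ off the unit circle, because $y_1$ was arbitrary. It has none on the circle, because it is bounded there. $\square$

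Conjugation by a diagonal matrix with entries $y^{d_m}$, $d_m\in\mathbb Z$, preserves all the properties listed so far. It does not change $N(X;1)$.

**Lemma 4.2.** *After such a conjugation there are a vector $u$ with positive constant entries and a dominant $\xi\in P\otimes\mathbb Q$ such that*

$$N(X;y)\,u=N(X;y)^{\sf T}u=\operatorname{ch}X(y^\xi)\,u\qquad\text{for all }X.\tag{4.3}$$

*Proof.* Let $X_0$ be the direct sum of the fundamental modules. It is self-dual and generates $\mathcal C$. Since $\mathcal M$ is indecomposable, $N(X_0;y)$ is an irreducible nonnegative matrix for every $y>0$. Its Perron–Frobenius eigenvalue is simple. The corresponding spectral projection has rank one and positive entries, and it depends analytically on $y$. By (4.2) it is one of the $e_k(y)$ for each $y>0$. By analyticity the same index $k$ serves for all $y>0$. Denote this idempotent by $e(y)$.

The diagonal entries of $e(y)$ are Laurent polynomials which take values in $(0,1]$ on the positive axis. So they are positive constants. Since the rank is one, we have $e_{mn}e_{nm}=e_{mm}e_{nn}$. Therefore all entries are monomials with positive coefficients. After a diagonal conjugation, one column of $e$ is a positive constant vector $u$.

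Now $N(X;y)u=\operatorname{ch}X(\zeta_ky^{\xi_k})u$. At $y=1$ the eigenvalue on a positive vector is the spectral radius $\dim X$. Hence $\zeta_k=1$, and we take $\xi=\xi_k$. The statement about the transpose follows from (4.1). $\square$

All coefficients in (4.3) are nonnegative, so the entries of $N(V(\lambda);y)$ have degree at most $(\lambda,\xi)$. Put

$$U_\lambda=\lim_{y\to\infty}y^{-(\lambda,\xi)}N(V(\lambda);y).$$

This is a matrix with nonnegative integer entries.

**Lemma 4.3.** *We have $\xi_k=\xi$ for all $k$, and every $U_\lambda$ is a permutation matrix.*

*Proof.* Suppose first that $\lambda$ is the only weight $\mu$ of $V(\lambda)$ with $(\mu,\xi)=(\lambda,\xi)$. Then $U_\lambda u=U_\lambda^{\sf T}u=u$ by (4.3). So $U_\lambda$ has no zero row or column. Moreover, the nonnegative matrix $U_\lambda^{\sf T}U_\lambda$ fixes a positive vector, so $U_\lambda$ has operator norm 1. A nonnegative integer matrix with these properties is a permutation matrix.

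We will also use the fact that $(\mu,\lambda)<(\lambda,\lambda)$ for every weight $\mu\ne\lambda$ of $V(\lambda)$.

Take for $\lambda$ a positive multiple of $\xi_k$ which lies in $P$. The eigenvalue $\operatorname{ch}V(\lambda)(s_k(y))$ then has degree exactly $(\lambda,\xi_k)$. This cannot exceed the bound $(\lambda,\xi)$ for the degrees of the matrix entries. Hence

$$(\xi_k,\xi_k)\le(\xi_k,\xi).$$

Next take for $\lambda$ a positive multiple of $\xi$ which lies in $P$. Then $U_\lambda$ is a permutation matrix. Since it is invertible, every eigenvalue of $N(V(\lambda);y)$ has degree exactly $(\lambda,\xi)$. The eigenvalue belonging to $s_k$ has degree at most $(\lambda,\xi_k)$. Hence

$$(\xi,\xi)\le(\xi,\xi_k).$$

Adding the two inequalities gives $(\xi-\xi_k,\xi-\xi_k)\le0$, so $\xi_k=\xi$. In particular, $\xi$ is a positive multiple of $\rho$. The first paragraph therefore applies to every dominant $\lambda$. $\square$

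*Proof of Theorem 1.3.* By Lemma 4.3 the characters $\zeta_k$ of $P$ are pairwise distinct, and

$$y^{-(\lambda,\xi)}\operatorname{ch}V(\lambda)(s_k(y))\to\zeta_k(\lambda)\qquad\text{as }y\to\infty.$$

Choose finitely many scalars $c_\lambda$, indexed by dominant weights, for which the numbers $\sum_\lambda c_\lambda\zeta_k(\lambda)$ are distinct. The matrix

$$\sum_\lambda c_\lambda\,y^{-(\lambda,\xi)}N(V(\lambda);y)$$

has a limit at infinity, and its eigenvalues on the images of the $e_k(y)$ have distinct limits. Lagrange interpolation shows that each $e_k(y)$ is bounded at infinity. Thus $e_k(y)$ contains no positive powers of $y$. Since it is Hermitian on the unit circle, it contains no negative powers either. So the $e_k$ are constant.

The formula $U(\mu)=\sum_k\zeta_k(\mu)e_k$ defines a representation of $P$. By (4.2) we have $U(\lambda)=U_\lambda$ for dominant $\lambda$. The dominant weights generate $P$, so all $U(\mu)$ are permutation matrices, and $P$ acts on $S$. Putting $y=1$ in (4.2), we obtain

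$$N(X;1)=\sum_{\mu\in P}\dim X_\mu\cdot U(\mu).$$

The action is transitive because $\mathcal M$ is indecomposable. We take for $L$ the stabilizer of a point. $\square$

**Corollary 4.4.** *The multiplicity matrices of a nonabelian finite subgroup of the simply connected group of $\mathfrak g$ are not realized by any semisimple module category over $\mathcal C_q(\mathfrak g)$. If a fusion category admits a surjective tensor functor $\Phi$ from $\mathcal C_q(\mathfrak g)$ with $\operatorname{FPdim}\Phi(X)=\dim X$ for all $X$, then it is pointed.*

*Proof.* In either situation we have an indecomposable module category. The dimensions of the irreducible representations, or the Frobenius–Perron dimensions of the simple objects, form a positive eigenvector of $N(X;1)^{\sf T}$ with eigenvalue $\dim X$. So Theorem 1.3 applies. It shows that the constant vector is such an eigenvector too. By uniqueness of the Perron–Frobenius eigenvector, all simple objects have the same dimension as the unit object. Thus the group would be abelian, and the fusion category is pointed. $\square$

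Symmetric subalgebras give module categories over $\mathcal C$ even when Corollary 1.2 rules out a tensor functor. Such module categories have infinitely many simple objects, and the determinant argument of Lemma 2.2 does not apply to them. Our method leaves open the following.

**Question 4.5.** *For which connected reductive subgroups are the classical branching rules realized by a semisimple module category over $\mathcal C_q(\mathfrak g)$?*
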